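# Strict Harris–Chayes Inequality for the Localization Length Exponent in the Integer Quantum Hall Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Harris–Chayes bound is not attained at the plateau transition of the Chalker–Coddington network with independent Gaussian saddle energies. The finite-size localization length satisfies $|E|\,\xi(E)\to\infty$ at the band center, for every positive variance of the saddle energies and with no scaling hypothesis. If $\xi$ obeys a power law, its exponent is therefore strictly larger than one. The proof uses a positive expansion of the averaged product of retarded and advanced Green's functions, iterated over a sequence of length scales. No coupling is neglected.

## I. Introduction

Between two plateaus of the integer quantum Hall effect, the localization length is believed to diverge as $\xi\sim|E|^{-\nu}$, where $E$ is measured from the center of the Landau band. Moriconi [1] proposed $\nu=2$ for white noise in every Landau level. His renormalization group argument assumes a scaling law and discards subleading couplings which, as he notes, could change the answer. Later numerical work gave $\nu\approx2.59$ for the Chalker–Coddington network [2,3] and $\nu=2.48\pm0.02$ for the lowest Landau level [4]. It has also been suggested that these are effective exponents of a marginal flow [5].

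Much less has been proved. Random Landau Hamiltonians have delocalized energies [6], and the network is localized when tunneling is weak [7]. For the exponent itself, the best bound we know is the Harris criterion in the form established by Chayes, Chayes, Fisher and Spencer [8]. In two dimensions it says that a finite-size correlation length is at least of order $|E|^{-1}$. This allows $\nu=1$, the value of the clean Dirac transition [9].

Our purpose is to exclude that borderline case. We work with the network model with random saddle energies [2,10], the standard description of one Landau level, of any index, in a smooth potential. We show that $|E|\xi(E)\to\infty$. Under a scaling law, which is one of the two assumptions of [1], this gives $\nu>1$. We do not obtain the value of $\nu$. Carrying the result over to the continuum white noise Hamiltonian requires universality, which we do not prove.

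The method combines two known ideas. Bettelheim, Gruzberg and Ludwig [11] wrote averaged conductances as sums of positive weights that do not depend on the shape of the sample. O'Donnell and Servedio [12], and in entropic form Dewan and Muirhead [13], bounded the variation of a probability by the number of variables that an exploration reveals. We show that the weights of [11] can replace the exploration, although they sum interfering paths. The outcome is a quantum analogue of the strict inequality of Kesten and Zhang for planar percolation [14]. Planar percolation has crossing estimates that are not available here. In their place we use rare fluctuations of the mean disorder, as is done for the random field Ising model [15].

Section II states the result and reduces it to three inequalities. Section III derives two of them, and Section IV discusses the result. The appendices prove a bound on conductances in series and the remaining inequality.

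## II. Outline of the method

The nodes of the network are the points $x=(x_1,x_2)\in\mathbb Z^2$, called even or odd according to the parity of $x_1+x_2$. Horizontal links point into even nodes and vertical links point into odd nodes. At $x$ the two incoming amplitudes are mapped to the two outgoing ones by

$$
U_x=\begin{pmatrix}e^{i\alpha_x}&0\\0&e^{i\beta_x}\end{pmatrix}
\begin{pmatrix}\sqrt{f(v_x)}&\sqrt{1-f(v_x)}\\-\sqrt{1-f(v_x)}&\sqrt{f(v_x)}\end{pmatrix}
\begin{pmatrix}e^{i\gamma_x}&0\\0&e^{i\delta_x}\end{pmatrix},\tag{2.1}
$$

where the diagonal entries describe left turns. The phases are uniform, and $v_x$ is Gaussian with mean $E$ and variance $\lambda>0$. All these variables are independent. The function $f:\mathbb R\to[0,1]$ is measurable and satisfies $f(v)+f(-v)=1$. For a quadratic saddle, $f(v)=(1+e^{-\pi v})^{-1}$ in suitable units [16]. We write $\langle\cdot\rangle_E$ for the full average and a bar for the average over phases only.

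Quarter turns about plaquette centers preserve the ensemble and act transitively on the links. Reflection in a row or column of nodes exchanges left and right turns, so it sends $E$ to $-E$.

For a finite set of nodes $D$, let $\mathrm{in}(D)$ and $\mathrm{out}(D)$ be the links entering and leaving it. The endpoint of such a link that lies in $D$ is its *foot*. Attaching ideal leads to these links defines a scattering matrix $S_D$, which is almost surely unitary. Its element $S_D(b,a)$ is the retarded Green's function of the open network from $a$ to $b$.

Let $G(L,M,E)$ be the mean Landauer conductance from the left side to the right side of a rectangle with $L$ columns and $M$ rows. The conductance per square and the finite-size localization length are

$$
g(L,E)=\lim_{M\to\infty}\frac LM\,G(L,M,E),\qquad
\xi(E)=\min\{L\ge1:\ g(L,E)<g_*\},\tag{2.2}
$$

where $g_*=10^{-8}$, and $\xi=\infty$ if there is no such $L$. A smaller threshold would only increase $\xi$. We call a length $L$ *$K$-insulating* if $g(L,E)<g_*$ for some $|E|\le K\sqrt\lambda/L$.

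**Theorem.** *For every $f$, every $\lambda>0$ and every $K\ge1$, the $K$-insulating lengths meet at most $e^{60K^2}$ of the intervals $[2^j,2^{j+1})$. Moreover,*

$$
\lim_{E\to0}|E|\,\xi(E)=\infty,\qquad
\limsup_{E\to0}\frac{|E|\,\xi(E)}{\sqrt{\lambda\ln\ln(1/|E|)}}\ge\frac18 .\tag{2.3}
$$

*In particular, if $\xi(E)\le \mathrm{const}\,|E|^{-\nu}$ near $E=0$, then $\nu>1$.*

The last hypothesis holds under the usual finite-size scaling law $g(L,E)\le\Phi(L|E|^\nu)$ with $\Phi(\infty)=0$.

The proof uses conductances across annuli. Suppose that $F\subset D$ and that all neighbors of $F$ lie in $D$. Let $\rho$ be the block of $S_{D\setminus F}$ from $\mathrm{out}(F)$ to $\mathrm{in}(F)$. The conductance from $F$ to the outside of $D$ is

$$
\Gamma(F,D)=\mathrm{Tr}\,(1-\rho^\dagger\rho).\tag{2.4}
$$

Let $\Lambda_r(x)$ be the square of nodes within sup-distance $r$ of $x$, and put $\Lambda_r=\Lambda_r(0)$. At the band center, define the mean escape conductance of a single node and its average over distances:

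$$
\tau(r)=\langle\Gamma(\{0\},\Lambda_r)\rangle_0\le2,\qquad \tau(0)=2,\qquad
\tau_{\rm av}(L)=\frac1L\sum_{r=0}^{L-1}\tau(r).\tag{2.5}
$$

We will establish three inequalities. First, the band center conducts on every scale:

$$
g(L,0)\ge10^{-7}.\tag{2.6}
$$

Second, the conductance depends weakly on the energy when $\tau$ is small:

$$
\left(\sqrt{g(L,E)}-\sqrt{g(L,0)}\right)^2\le\frac{E^2L^2}{\lambda}\,\tau_{\rm av}(L).\tag{2.7}
$$

Third, insulating lengths make $\tau$ small. If $L_1,\dots,L_k$ are $K$-insulating and $L_{i+1}\ge4L_i$, then

$$
\tau(r)\le2(1-q)^k\quad\text{for }r\ge3L_k,\qquad q=\tfrac18e^{-49K^2}.\tag{2.8}
$$

Let us see how the theorem follows. By (2.6) and (2.7),

$$
g(L,E)<g_*\quad\Longrightarrow\quad g_*\le\frac{E^2L^2}{\lambda}\,\tau_{\rm av}(L).\tag{2.9}
$$

The trivial estimate $\tau_{\rm av}\le2$ gives the Harris–Chayes bound

$$
|E|\,\xi(E)\ge\sqrt{\lambda g_*/2}\qquad(E\ne0).\tag{2.10}
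$$

Now suppose that the $K$-insulating lengths meet at least $6k$ dyadic intervals. Taking every third of these intervals, we find $K$-insulating lengths $L_1,\dots,L_{2k}$ with $L_{i+1}\ge4L_i$. Applying (2.8) to the first $k$ of them gives

$$
\tau_{\rm av}(L_{2k})\le2(1-q)^k+\frac{6L_k}{L_{2k}}\le8e^{-qk}.\tag{2.11}
$$

At $L=L_{2k}$, (2.9) then requires $g_*\le8K^2e^{-qk}$. The number of intervals is thus at most

$$
6+6q^{-1}\ln(8K^2/g_*)\le e^{60K^2}.\tag{2.12}
$$

If $|E|\xi(E)\le K\sqrt\lambda$, the length $\xi(E)$ is $K$-insulating. By (2.12) there are only finitely many such lengths, while (2.10) forces $\xi(E)\to\infty$ as $E\to0$. This proves the first relation in (2.3).

For the second relation, suppose that $E\,\xi(E)\le\frac18\sqrt{\lambda\ln\ln(1/E)}$ for all $0<E\le2^{-j_0}$. Take $J$ large and $K=\frac18\sqrt{\ln J}$. The lengths $\xi(2^{-j})$, $j_0\le j\le J$, are $K$-insulating and lie between $2^j\sqrt{\lambda g_*/2}$ and $2^jK\sqrt\lambda$. They therefore meet at least $\mathrm{const}\,J/\ln K$ dyadic intervals. But (2.12) allows only $J^{60/64}$, a contradiction.

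## III. Multiscale analysis

**Positive weights.** Replace each $U_x$ by $z_xU_x$. For $|z_x|<1$,

$$
S_D(b,a)=\sum_n c_n(b,a)\prod_x z_x^{\,n_x},\tag{3.1}
$$

where $c_n(b,a)$ is the sum of the amplitudes of the finitely many paths from $a$ to $b$ that visit each node $x$ exactly $n_x$ times. The matrix (3.1) is rational in $z$, contractive in the polydisc, and unitary almost everywhere on the torus $|z_x|=1$. Factors $z_x$ on this torus do not change the ensemble. Parseval's identity therefore gives

$$
p_D(a,b)\equiv\overline{|S_D(b,a)|^2}=\sum_{A\subset D}w(A;a,b),\qquad
w(A;a,b)=\sum_{\mathrm{supp}\,n=A}\overline{|c_n(b,a)|^2}.\tag{3.2}
$$

The weight $w(A;a,b)$ is nonnegative and does not depend on $D$ [11]. It depends on the saddle energies only through $v_A=(v_x)_{x\in A}$. In particular, $p_D(a,b)$ increases with $D$ as long as $a$ and $b$ remain boundary links.

By unitarity, the rows and columns of $p_D$ sum to one for every $v$. For each input $a$, the weights thus define a probability law $\mathbb P_{D,a}(\,\cdot\,|v)$ for a *visited set* $A$ and an exit link $b$. We write $\mathbb P^E_{D,a}$ for the joint law of $(v,A,b)$ and $\mathbb E^E_{D,a}$ for its expectation.

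If $F\subset D$ does not contain the foot of $a$, then

$$
\mathbb P_{D,a}(A\cap F\ne\emptyset\,|\,v)=\sum_{b:\ D\setminus F\to F}p_{D\setminus F}(a,b),\tag{3.3}
$$

where the sum runs over the links from $D\setminus F$ to $F$. Indeed, by (3.2) the probability of avoiding $F$ is the sum of $p_{D\setminus F}(a,b)$ over all the other outputs of $D\setminus F$.

When all neighbors of $F$ lie in $D$, we have $\mathrm{in}(D\setminus F)=\mathrm{in}(D)\cup\mathrm{out}(F)$. Summing (3.3) over $a$, and using $\sum_a p_{D\setminus F}(a,b)=1$ for each $b\in\mathrm{in}(F)$, gives

$$
\sum_{a\in\mathrm{in}(D)}\mathbb P_{D,a}(A\cap F\ne\emptyset\,|\,v)
=|\mathrm{in}(F)|-\sum_{a\in\mathrm{out}(F)}\sum_{b\in\mathrm{in}(F)}p_{D\setminus F}(a,b)
=\overline{\Gamma(F,D)}.\tag{3.4}
$$

The middle expression decreases with $D$. Hence

$$
\sum_{a\in\mathrm{in}(D)}\mathbb P^0_{D,a}(x\in A)\le\tau(r)\qquad\text{if }\Lambda_r(x)\subset D.\tag{3.5}
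$$

This includes $r=0$: by (3.3), each of the two links entering $x$ contributes at most one.

**Crossing a slab.** Consider an infinite slab of $L$ columns and a link $a$ entering its left face. Let $\theta(L,E)$ be the sum of $\langle w(A;a,b)\rangle_E$ over all finite $A$ in the slab and all $b$ leaving the right face. By symmetry, $\theta$ does not depend on $a$, on the position of the slab, or on which of the four directions is crossed.

In an $L\times M$ rectangle, each of the $M/2+O(1)$ left inputs is transmitted with probability at most $\theta$. This probability tends to $\theta$ far from the two ends. The limit (2.2) therefore exists, and

$$
g(L,E)=\tfrac12L\,\theta(L,E).\tag{3.6}
$$

Let a slab of thickness $L$ cut a rectangle $D$ into consecutive parts $D_-,D_0,D_+$, with $D_0$ inside the slab. Let $m$ be the number of links from $D_-$ to $D_0$, and let $I_-$ be the inputs of $D$ with foot in $D_-$. We claim that

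$$
\sum_{a\in I_-}\mathbb P^E_{D,a}(A\cap D_+\ne\emptyset)\le m\,\theta(L,E).\tag{3.7}
$$

To see this, put $D'=D_-\cup D_0$ and let $I_0$ be the inputs of $D'$ with foot in $D_0$. For each link $b$ from $D_0$ to $D_+$,

$$
\sum_{a\in I_-}p_{D'}(a,b)=1-\sum_{a\in I_0}p_{D'}(a,b)
\le1-\sum_{a\in I_0}p_{D_0}(a,b)=\sum_{a:\ D_-\to D_0}p_{D_0}(a,b).\tag{3.8}
$$

Summing over $b$, averaging over $v$ and using (3.3) proves (3.7).

**Dependence on the energy.** Under $\mathbb P^E_{D,a}$, the triple $(A,b,v_A)$ has density

$$
w(A;a,b)\prod_{x\in A}\frac{e^{-(v_x-E)^2/2\lambda}}{\sqrt{2\pi\lambda}}.\tag{3.9}
$$

The unvisited nodes have been integrated out, and $w$ carries no explicit dependence on $E$. The relative entropy of this law at energy $0$ with respect to the law at energy $E$ is therefore

$$
H=\mathbb E^0_{D,a}\sum_{x\in A}\frac{E^2-2Ev_x}{2\lambda}.\tag{3.10}
$$

The probability $\mathbb P_{D,a}(x\notin A\,|\,v)$ is a sum of weights that do not involve $v_x$. Its complement is then also independent of $v_x$, so $\mathbb E^0_{D,a}[v_x1_{x\in A}]=0$ and

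$$
H=\frac{E^2}{2\lambda}\,\mathbb E^0_{D,a}|A|.\tag{3.11}
$$

The inequality $\ln y\le2(\sqrt y-1)$ shows that the relative entropy of two laws $\mu,\mu'$ is at least $\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. This integral is at least $(\sqrt{\mu(B)}-\sqrt{\mu'(B)})^2$ for any event $B$.

Take $D$ to be the $L\times M$ rectangle and $B$ the event that $b$ leaves through the right side. Summing over the left inputs and using the triangle inequality in $\ell^2$, we obtain

$$
\left(\sqrt{G(L,M,E)}-\sqrt{G(L,M,0)}\right)^2\le\frac{E^2}{2\lambda}\sum_{x\in D}\ \sum_{a\in\mathrm{in}(D)}\mathbb P^0_{D,a}(x\in A).\tag{3.12}
$$

Apart from $O(L^2)$ nodes near the ends, (3.5) applies to a node of column $j$ with $r=\min(j-1,L-j)$. The double sum is thus at most $2ML\,\tau_{\rm av}(L)+O(L^2)$. Multiplying by $L/M$ and letting $M\to\infty$ gives (2.7).

**Insulating annuli at the band center.** Write $\Gamma_r=\Gamma(\{0\},\Lambda_r)$ and $\Gamma_{r,s}=\Gamma(\Lambda_r,\Lambda_s)$ for $1\le r<s$. Suppose that $L$ is $K$-insulating, with $g(L,E)<g_*$ and $|E|\le K\sqrt\lambda/L$.

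Each side of $\Lambda_{3L}$ is separated from $\Lambda_L$ by a slab of thickness $L$, for which $m\le3L+1\le4L$. Equations (3.4), (3.6) and (3.7) give

$$
\langle\Gamma_{L,3L}\rangle_E\le16L\,\theta(L,E)=32\,g(L,E)<32g_*.\tag{3.13}
$$

The event $B=\{\Gamma_{L,3L}\le64g_*\}$ therefore has probability at least $1/2$ at energy $E$. It involves at most $49L^2$ nodes. The likelihood ratio for shifting their Gaussian variables by $E$ has second moment at most $e^{49L^2E^2/\lambda}\le e^{49K^2}$. By the Cauchy–Schwarz inequality,

$$
\langle1_B\rangle_0\ge e^{-49K^2}\langle1_B\rangle_E^2\ge\tfrac14e^{-49K^2}=2q.\tag{3.14}
$$

To combine annuli of different sizes, we use the following bound, derived in Appendix A:

$$
\big\langle\Gamma_s^{1/4}\big\rangle_0\le\big\langle\Gamma_r^{1/4}\big\rangle_0\,
\big\langle\min\{1,\,12\,\Gamma_{r,s}^{1/4}\}\big\rangle_0\qquad(1\le r<s).\tag{3.15}
$$

The last factor never exceeds one. Since $12(64g_*)^{1/4}<1/2$, (3.14) shows that it is at most $1-q$ for $(r,s)=(L,3L)$.

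Iterating (3.15) through the radii $L_1<3L_1<L_2<\dots<3L_k\le r$ gives $\langle\Gamma_r^{1/4}\rangle_0\le2^{1/4}(1-q)^k$. Finally, $\Gamma_r\le2$ implies $\Gamma_r\le2^{3/4}\Gamma_r^{1/4}$, and (2.8) follows.

**The decay length of the Green's functions.** In [1] the localization length is defined by the exponential decay of $\langle G_+G_-\rangle$. The corresponding quantity for the slab is

$$
\zeta^{-1}(E)=-\frac12\lim_{L\to\infty}\frac{\ln\theta(L,E)}{L}.\tag{3.16}
$$

To compare it with $\xi$, join two rectangles $D_1,D_2$ of thicknesses $L,L'$. Multiply the amplitudes on the links from $D_2$ back to $D_1$ by a common factor $z$. The mean of $|S(b,a)|^2$ over $|z|=1$ is at least its value at $z=0$, where $S(b,a)=\sum_cS_{D_2}(b,c)S_{D_1}(c,a)$. The independent phases of the links $c$ remove the cross terms.

Letting the rectangles grow gives $\theta(L+L',E)\ge\theta(L,E)\theta(L',E)$. The limit (3.16) thus exists, and $\zeta^{-1}\le-\ln\theta(L,E)/2L$ for every $L$. Choosing $L=\xi-1$ when $2\le\xi<\infty$, we find

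$$
\zeta(E)\ge\frac{2(\xi(E)-1)}{\ln(\xi(E)/2g_*)},\tag{3.17}
$$

while $\zeta=\infty$ if $\xi=\infty$. Hence, if $\xi$ is of order $|E|^{-\nu}$,

$$
\liminf_{E\to0}\frac{\ln\zeta(E)}{\ln(1/|E|)}\ge\nu>1.\tag{3.18}
$$

## IV. Conclusion

We have shown that the plateau transition of the network cannot have a finite-size scaling window of width $1/L$. With such a window, ordinary fluctuations of the mean saddle energy would produce insulating annuli on all scales at the band center. These annuli would confine the visited set to a vanishing fraction of the sample. The conductance would then be too insensitive to $E$ to change within the window. The constants in the theorem depend neither on the transmission function $f$ nor on $\lambda$, so the Dirac value $\nu=1$ is excluded however weak the saddle disorder is.

The result has limits. The condition $\lambda>0$ is essential to the proof, so the network with identical nodes is not covered. The bound $\nu>1$ is well below the numerical estimates, and it neither confirms nor refutes the value $2$ of [1]. Without a power law, (2.3) still allows a behavior such as $|E|^{-1}\ln(1/|E|)$.

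A bound $\tau(r)\le\mathrm{const}\,r^{-\kappa}$ with $0<\kappa<1$ would remove this last possibility, since (2.9) would then give $\xi\ge\mathrm{const}\,|E|^{-2/(2-\kappa)}$. We have not proved such a decay unconditionally.

## Appendix A: Derivation of (3.15)

The estimate is a fractional moment bound of the kind used in [17]. We give a direct proof, writing $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

In the scattering matrix of $\Lambda_r\setminus\{0\}$, let $T$ be the block from $\mathrm{out}(\{0\})$ to $\mathrm{out}(\Lambda_r)$, and let $\rho'$ be the block from $\mathrm{in}(\Lambda_r)$ to $\mathrm{out}(\Lambda_r)$. Let $\rho$ be the reflection block of the annulus $\Lambda_s\setminus\Lambda_r$, as in (2.4). Put $\Delta=(1-\rho^\dagger\rho)^{1/2}$ and $X=\rho'\rho$. Then $\|T\|_2^2=\Gamma_r$ and $\|\Delta\|_2^2=\Gamma_{r,s}$.

Multiply the amplitudes on the links of $\mathrm{in}(\Lambda_r)$ by a common phase $z$. This preserves the ensemble and replaces $\rho$ by $z\rho$. Summing the multiple reflections gives

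$$
\Gamma_s(z)=\|\Delta(1-zX)^{-1}T\|_2^2.\tag{A1}
$$

We denote by $\oint$ the normalized average over $|z|=1$. Since $\Delta^2\le1-X^\dagger X$,

$$
\oint\Gamma_s=\sum_{k\ge0}\|\Delta X^kT\|_2^2\le\sum_{k\ge0}\left(\|X^kT\|_2^2-\|X^{k+1}T\|_2^2\right)\le\Gamma_r.\tag{A2}
$$

By concavity, $\oint\Gamma_s^{1/4}\le\Gamma_r^{1/4}$.

For a vector $y\neq0$, the function $h(z)=(y,(1-zX)^{-1}y)$ has positive real part in the unit disc, and $h(0)=\|y\|^2$. Thus $|h|^{1/2}\le\sqrt2\,\mathrm{Re}\,h^{1/2}$. The mean value property and Fatou's lemma give $\oint|h|^{1/2}\le\sqrt2\,\|y\|$. Polarizing for unit vectors and then rescaling, we obtain

$$
\oint\left|(y,(1-zX)^{-1}y')\right|^{1/2}\le4\left(\|y\|\,\|y'\|\right)^{1/2}.\tag{A3}
$$

Let $\eta,\eta'$ be independent standard complex Gaussian vectors. For any matrix $W$, the variable $V=|(\eta,W\eta')|^2$ satisfies $\mathbb EV=\|W\|_2^2$ and $\mathbb EV^2\le4\|W\|_2^4$. Hölder's inequality gives

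$$
\mathbb EV^{1/4}\ge\frac{(\mathbb EV)^{7/4}}{(\mathbb EV^2)^{3/4}}\ge\tfrac13\|W\|_2^{1/2}.\tag{A4}
$$

Apply (A4) with $W=\Delta(1-zX)^{-1}T$, and (A3) with $y=\Delta\eta$ and $y'=T\eta'$. By Jensen's inequality, $\mathbb E(\|y\|\|y'\|)^{1/2}\le(\|\Delta\|_2\|T\|_2)^{1/2}$. Therefore

$$
\oint\Gamma_s^{1/4}\le12\,\Gamma_r^{1/4}\,\Gamma_{r,s}^{1/4}.\tag{A5}
$$

We take the smaller of the two bounds on $\oint\Gamma_s^{1/4}$ and average over the disorder. Since $\Gamma_r$ and $\Gamma_{r,s}$ are independent, (3.15) follows.

## Appendix B: Derivation of (2.6)

The idea is that a small conductance would define a nearly deterministic integer, a version of the Hall index [18], whose value is forbidden by symmetry. Assume that $E=0$ and $g(L,0)<10^{-7}$. Let $R=12L$, $D=\Lambda_R$ and $S=S_D$.

For an input $a$ with foot $\hat a$, define $\tilde S(b,a)$ as the corresponding element of the scattering matrix of $D\cap\Lambda_{2L}(\hat a)$. Set it to zero if the foot of $b$ lies outside that set. Put $\epsilon=\|S-\tilde S\|_2$. By Parseval's identity,

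$$
\langle\epsilon^2\rangle_0=\sum_{a\in\mathrm{in}(D)}\mathbb P^0_{D,a}\big(A\not\subset\Lambda_{2L}(\hat a)\big).\tag{B1}
$$

If $A$ reaches farther than $2L$ to the right of $\hat a$, then one of the slabs $kL<x_1\le(k+1)L$ lies between $\hat a$ and a point of $A$. At most $24$ of these slabs cut $D$, each with $m\le13L$. The other three directions are treated in the same way. Equations (3.6) and (3.7) give

$$
\langle\epsilon^2\rangle_0\le4\cdot24\cdot13L\,\theta(L,0)=2496\,g(L,0).\tag{B2}
$$

Hence $\epsilon\le1/20$ with probability at least $0.9$. The norm estimates below refer to this event.

Let $P$ and $P'$ project on the inputs and the outputs, respectively, whose feet have $x_1<0$. Let $Q$ and $Q'$ project on the outputs and the inputs, respectively, whose feet have $x_2>0$. Define

$$
\Pi=SPS^\dagger,\qquad Y=Q\Pi Q,\tag{B3}
$$

with $Y$ acting on the range of $Q$. Let $N$ be the number of eigenvalues of $Y$ above $1/2$. We will compute $N$ from two disjoint parts of the sample.

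Put $J=SP-P'S=(\Pi-P')S$, so that $\|J\|\le1$ and $Q\Pi=QP'+QJS^\dagger$. Define

$$
\tilde J=Q(\tilde SP-P'\tilde S),\qquad \tilde Y=QP'+\tilde J\tilde S^\dagger.\tag{B4}
$$

The entries of $QJ-\tilde J$ are those of $S-\tilde S$ multiplied by $0$ or $\pm1$. Thus $\|QJ-\tilde J\|\le\epsilon$, and

$$
\|Q\Pi-\tilde Y\|\le\epsilon+(1+\epsilon)\epsilon\le3\epsilon.\tag{B5}
$$

A nonzero entry of $\tilde J$ joins two links whose feet are within $2L$ of the point $(0,R)$. It follows that $\tilde Y=Q\tilde YQ$, and that $\tilde Y$ depends only on nodes within $4L$ of that point. By (B5),

$$
\|Y-\tilde Y\|\le3\epsilon,\qquad \|Y-Y^2\|=\|Q\Pi(1-Q)\|^2\le9\epsilon^2.\tag{B6}
$$

The eigenvalues of $Y$ therefore lie within $0.03$ of $0$ or $1$. Consequently $N$ equals the number $N_1$ of singular values of $\tilde Y$ above $1/2$.

The matrix $Z=PS^\dagger QSP$ has the same nonzero eigenvalues as $Y$. We write it, and its local approximation, as

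$$
Z=PQ'+PS^\dagger(QS-SQ')P,\qquad
\tilde Z=PQ'+P\tilde S^\dagger(Q\tilde S-\tilde SQ')P.\tag{B7}
$$

The same estimate gives $\|Z-\tilde Z\|\le3\epsilon$. So $N$ also equals the number $N_2$ of singular values of $\tilde Z$ above $1/2$. The matrix $\tilde Z$ depends only on nodes within $6L$ of $(-R,0)$.

The two regions are disjoint, so $N_1$ and $N_2$ are independent. They agree with probability at least $0.9$, and hence $N_1$ takes some fixed value $n_0$ with probability at least $0.9$. With probability at least $0.8$, then, $Y$ has exactly $n_0$ eigenvalues above $1/2$ and none equal to $1/2$.

Now reflect in the line $x_1=0$, which preserves the ensemble at $E=0$. Since $R$ is even, the two boundary links on this line are outputs. The reflection therefore exchanges $P$ with $1-P$ and preserves $Q$. It follows that the spectrum of $Q-Y=QS(1-P)S^\dagger Q$ has the same law as that of $Y$.

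With probability at least $0.6$, both $Y$ and $Q-Y$ have exactly $n_0$ eigenvalues above $1/2$ and none equal to $1/2$. This requires $\mathrm{rank}\,Q=2n_0$. But the reflection pairs off all outputs in the upper half except the one at $(0,R)$, so $\mathrm{rank}\,Q$ is odd. This contradiction proves (2.6).
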